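\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\renewcommand{\P}{\mathbb P}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\Vbar}{\overline{V}}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\rd}{rd}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Resolvent degree of finite classical groups]
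{Resolvent degree of finite classical groups in the defining characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in the defining characteristic, the resolvent degree of a finite
simple classical group is at most its twisted Lie rank.
As a consequence, the $27$ lines on a cubic surface can be found with algebraic
functions of two variables in every positive characteristic
$p\not\equiv 1 \bmod 3$.
\end{abstract}

\maketitle

\section{Introduction}
Throughout, $k$ is an algebraically closed field, and the fields denoted by
$K$, $K_0$, $L$ contain $k$.

\medskip
A finite extension $L/K$ has \emph{essential dimension $\le d$} if it is obtained
by base change from an extension of a subfield $K_0\subset K$ with
$\trdeg_k K_0\le d$.
It has \emph{level $\le d$} if $L$ is contained in the top of a finite tower of
such extensions that starts at $K$.
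In classical language, the elements of $L$ are then superpositions of algebraic
functions of $d$ variables.
This notion is due to Brauer~\cite{Brauer} and to Arnold and Shimura~\cite{AS}.
The \emph{resolvent degree} $\rd_k(G)$ of an algebraic group $G$ is the least
$d$ such that every $G$-torsor over every $K$ becomes trivial over an extension
of level $\le d$.
(See Farb and Wolfson~\cite{FW} for finite groups, and
Reichstein~\cite{Reichstein} in general.)

\medskip
For a finite group $G$, the number $\rd_k(G)$ depends only on the characteristic
of $k$, and does not exceed $\rd_{\C}(G)$~\cite[Theorems 1.2 and 1.3]{Reichstein}.
Farb and Wolfson~\cite{FW} posed the problem of computing the resolvent degrees
of the finite simple groups.
One much studied case is the problem of the $27$ lines on a cubic surface, whose
Galois group is the Weyl group $W(E_6)$.
Klein and Burkhardt solved it with functions of three variables, and this is
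expected to be optimal (see~\cite{FW}):

\begin{conjecture}\label{conj:FW}
The resolvent degree $\rd_{\C}(W(E_6))$ is equal to $3$.
\end{conjecture}

We study these questions in positive characteristic.

\medskip
For the rest of the paper, $k$ has characteristic $p>0$, and $q$ is a power of $p$.
A \emph{classical space} is a finite-dimensional vector space $V$ over $\F_q$
with one of the following structures:
\begin{itemize}
\item[(S)] a non-degenerate alternating form;
\item[(O)] a quadratic form whose polar form is non-degenerate;
\item[(U)] a non-degenerate hermitian form, where $q=q_0^2$.
\end{itemize}
Its \emph{Witt index} $\nu(V)$ is the largest dimension of a subspace on which
the form vanishes identically.
We write $\Isom(V)$ for the group of isometries of $V$.

\begin{theorem}\label{thm:main}
For every classical space $V$, we have
$$
\rd_k(\Isom(V))\le \max\{1,\nu(V)\}.
$$
\end{theorem}

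Since $\mathrm{PSL}_{m+1}(q)$ acts faithfully on $\P^m$, its resolvent degree is
known to be at most $m$.
Theorem~\ref{thm:main} extends this bound by the rank to the other classical
families.

\begin{corollary}\label{cor:simple}
For $m\ge 1$, each of the groups
\begin{gather*}
\mathrm{PSp}_{2m}(q),\quad \Omega_{2m+1}(q),\quad
\mathrm{P}\Omega^{+}_{2m}(q),\quad \mathrm{P}\Omega^{-}_{2m+2}(q),\\
\mathrm{PSU}_{2m}(q),\quad \mathrm{PSU}_{2m+1}(q)
\end{gather*}
has resolvent degree $\le m$ over $k$.
In particular, $\rd_k(\mathrm{PSU}_3(q))=1$.
\end{corollary}

The bound does not depend on $q$.
It can therefore be applied to the reductions of a fixed complex representation
modulo arbitrarily large primes.

\begin{theorem}\label{thm:complex}
Let $G\subset \GL_n(\C)$ be a finite group with character $\chi$, where $n\ge 2$.
Suppose that there is an integer $i\ge 0$ such that
\begin{equation}\label{eq:chi}
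\chi(g^{-1})=\chi(g^{p^i})\quad\text{for all $g\in G$ of order prime to $p$.}
\end{equation}
Then $\rd_k(G)\le \lfloor n/2\rfloor$.
\end{theorem}

Condition~\eqref{eq:chi} holds for every $p$ if $\chi$ is real.
For an arbitrary $\chi$, it holds whenever $p\equiv -1$ modulo the exponent of $G$.

\begin{corollary}\label{cor:weyl}
{\rm (1)} If $p\not\equiv 1\bmod 3$, then $\rd_k(W(E_6))\le 2$.
Thus the analogue of Conjecture~\ref{conj:FW} is false in all these
characteristics.

{\rm (2)} For every $p$, we have $\rd_k(W(E_7))\le 3$ and $\rd_k(W(E_8))\le 4$.

{\rm (3)} For every $p$, each smooth connected algebraic group over $k$ has
resolvent degree $\le 4$.
\end{corollary}

The closest earlier results are the following.
(i) The classical method starts from an $n$-dimensional representation and
intersects invariant hypersurfaces of low degree in $\P^{n-1}$.
For its modern form, see G\'omez-Gonz\'ales, Sutherland and Wolfson~\cite{GSW}.
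(ii) Reichstein~\cite{Reichstein} proved in every characteristic that
$\rd_k(W(E_n))\le n-3$ for $n=6,7,8$, and that $\rd_k(G)\le 5$ for connected $G$.
He conjectured that $5$ can be replaced by $1$.
(iii) Edens and Reichstein~\cite{ER} used modular representations and their
invariants to lower several of the complex bounds, including the one for
$W(E_6)$, in certain small characteristics.

Our results are upper bounds, and they determine the resolvent degree only when
the bound is $1$.
They do not decide Conjecture~\ref{conj:FW} over $\C$ or for $p\equiv 1\bmod 3$.
Corollary~\ref{cor:weyl}\,(3) is only a step towards Reichstein's conjecture.

\medskip
The proof uses the description of Galois representations over $\F_q$ by
Frobenius modules $(M,F)$.
Additive equations with classical Galois groups have been constructed by
Abhyankar~\cite{Abhyankar}, Elkies~\cite{Elkies}, and Albert and Maier~\cite{AM}.
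Here we have to bring an \emph{arbitrary} extension with such a group into a form
with few parameters.
To this end we look for a vector $x\in M$ such that $x,Fx,\dots,F^{r-1}x$ span a
totally singular subspace, with $r$ close to $\frac12\dim M$.
Such vectors describe the Deligne--Lusztig varieties of Coxeter
type~\cite{DL},~\cite{LusztigCoxeter}, whose dimension is $\nu(V)$.

The equations for $x$ have degrees that grow with $q$, and we do not solve them
directly.
In Section~\ref{sec:chains}, we attach to $x$ a smaller Frobenius module, whose
singular fixed vectors yield larger values of $r$.
The device of modifying the Frobenius map on an orthogonal complement goes back
to Lusztig's work on the classical groups~\cite{LusztigGreen}.
In Section~\ref{sec:proof}, we split the smaller module by induction and prove
Theorem~\ref{thm:main}.
The applications are derived in Section~\ref{sec:appl}.

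\section{Singular chains in Frobenius modules}\label{sec:chains}
In this section, $K$ is a perfect field, $\Kbar$ is its algebraic closure, and
$\Gamma:=\Gal(\Kbar/K)$.

\begin{definition}
A \emph{Frobenius module} is a finite-dimensional $K$-vector space $M$ with an
additive bijection $F$ such that $F(ax)=a^qF(x)$ for $a\in K$.
It is \emph{simple} if it is non-zero and has no $F$-stable subspaces other than
$0$ and $M$.
It is \emph{classical} if it carries a biadditive pairing $b\colon M\times M\to K$
that is linear in the first variable, has an invertible Gram matrix, and is of
one of the following types:
\begin{itemize}
\item[(S)] $b$ is bilinear and alternating, and $b(Fx,Fy)=b(x,y)^q$;
\item[(O)] $b$ is the polar form of a given quadratic form $Q$ with $Q(Fx)=Q(x)^q$;
\item[(U)] $q=q_0^2$, $\;b(x,ay)=a^{q_0}\,b(x,y)$, and $b(Fx,y)=b(y,x)^{q_0}$.
\end{itemize}
\end{definition}

Let $\rho\colon\Gamma\to\GL(V)$ be a continuous representation on a
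finite-dimensional $\F_q$-vector space.
We put $\Vbar:=V\otimes_{\F_q}\Kbar$ and $F(v\otimes a):=v\otimes a^q$.
Let $M$ be the space of invariants of the diagonal action of $\Gamma$ on $\Vbar$.
We use the following standard consequence of Lang's theorem~\cite{Lang}.

\begin{proposition}[{see Katz~\cite[Proposition 4.1.1]{Katz}}]\label{prop:Katz}
The assignment $\rho\mapsto (M,F)$ is an equivalence between continuous
finite-dimensional representations of $\Gamma$ over $\F_q$ and Frobenius modules.
We have $M\otimes_K\Kbar=\Vbar$, and $V$ is the set of $F$-fixed vectors of this
space.
\end{proposition}

\begin{remark}\label{rem:forms}
Suppose that $V$ is a classical space and $\rho(\Gamma)\subset\Isom(V)$.
The form on $V$ extends to $\Vbar$, a hermitian form $h$ being extended by
$$
b(v\otimes a,\;w\otimes c):=h(v,w)\,a\,c^{q_0}.
$$
By restriction, $M$ becomes a classical module of the same type.
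Conversely, let $M$ be classical.
The defining identities persist over $\Kbar$.
They show that the form restricts on the $F$-fixed vectors to a
$\Gamma$-invariant structure of a classical space.
\end{remark}

Let $M$ be a classical module of dimension $n$.
We put $e:=1$ in type (U), and $e:=0$ in types (S) and (O).
We write $x\perp y$ for $b(x,y)=0$; this relation is not symmetric in type (U).
In all three types, we have $b(Fx,Fy)=b(x,y)^q$, and
\begin{equation}\label{eq:perp}
x\perp y\iff Fx\perp Fy,
\qquad
y\perp x\iff F^e x\perp y .
\end{equation}
A subspace is \emph{totally singular} if $b$ vanishes on it and, in type (O), so
does $Q$.
A vector is \emph{singular} if it spans a totally singular subspace.

\begin{definition}
The \emph{depth} of a non-zero vector $x\in M$ is the supremum of the integers
$r\ge 0$ such that $\ang{x,Fx,\dots,F^{r-1}x}$ is totally singular.
\end{definition}

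\begin{proposition}\label{prop:step}
Let $x\in M$ be a vector of finite depth $r$, and suppose that $r+e\ge 1$.
Then $b(x,F^{-r-e}x)\ne 0$.
We put
$$
M':=\{\,y\in M \mid y\perp F^jx\ \text{ for } -r-e\le j\le r-1\,\},
$$
and, for $y\in M'$,
$$
F'y:=Fy-\frac{b(Fy,F^{-r-e}x)}{b(x,F^{-r-e}x)}\;x .
$$
\begin{itemize}
\item[(i)] With the restricted form, $(M',F')$ is a classical module of the same
type as $M$, and $\dim M'=n-2r-e$.
\item[(ii)] If $y\in M'$ is a non-zero singular vector with $F'y=y$, then the
depth of $y$ in $(M,F)$ is at least $r+1$.
\end{itemize}
\end{proposition}

\begin{proof}
By~\eqref{eq:perp}, the conditions $x\perp F^jx$ and $x\perp F^{-j-e}x$ are
equivalent.
The first one holds for $0\le j<r$.
Hence
\begin{equation}\label{eq:zero}
x\perp F^jx\quad\text{for } -r-e<j<r .
\end{equation}
Suppose that $x\perp F^rx$.
Then $x\perp F^jx$ for all $|j|\le r$, so that $b$ vanishes on
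$\ang{x,\dots,F^rx}$.
In type (O) we have $r\ge 1$, and hence $Q(F^ix)=Q(x)^{q^i}=0$ for all $i$.
Thus the depth of $x$ would exceed $r$.
This contradiction shows that
\begin{equation}\label{eq:nonzero}
b(x,F^rx)\ne 0\quad\text{and}\quad b(x,F^{-r-e}x)\ne 0 .
\end{equation}

Consider the matrix with entries $b(F^ix,F^jx)$, where $-r-e\le i,j\le r-1$.
We read off its shape from~\eqref{eq:zero} and~\eqref{eq:nonzero}.
In a row with $i<0$, the entry is zero for $j<i+r$, and non-zero for $j=i+r$.
In a row with $i\ge 0$, it is zero for $j>i-r-e$, and non-zero for $j=i-r-e$.
So the rows with $i<0$ are supported in the columns with $j\ge -e$, and the
remaining rows are supported in the remaining columns.
Both blocks are square and triangular with non-zero diagonal entries.
Therefore the matrix is invertible.

It follows that $N:=\ang{F^{-r-e}x,\dots,F^{r-1}x}$ has dimension $2r+e$, and
that $M=M'\oplus N$.
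Since $b(M',N)=0$, the Gram matrix of $M$ is block triangular with respect to
this decomposition.
Hence the Gram matrix of $M'$ is invertible.

Let $y\in M'$.
By~\eqref{eq:perp}, we have
\begin{equation}\label{eq:Fy}
Fy\perp F^jx\quad\text{for } -r-e<j\le r .
\end{equation}
Together with~\eqref{eq:zero}, this gives $F'y\perp F^jx$ for $-r-e<j\le r-1$.
The coefficient of $x$ in the definition of $F'$ ensures the same for $j=-r-e$.
Thus $F'$ maps $M'$ to itself.
It is additive, and $F'(ay)=a^qF'y$.

We verify the compatibility of $F'$ with the form.
Since $r+e\ge 1$, the value $j=0$ is allowed in~\eqref{eq:Fy}, so that
$Fy\perp x$ for every $y\in M'$.
In types (S) and (O), the vector $x$ is singular.
Hence, for $y,z\in M'$, we have
$$
b(F'y,F'z)=b(Fy,Fz)=b(y,z)^q,
$$
and in type (O) also $Q(F'y)=Q(Fy)=Q(y)^q$.
In type (U), the relation $Fz\perp x$ means $x\perp z$ by~\eqref{eq:perp}.
Hence
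$$
b(F'y,z)=b(Fy,z)=b(z,y)^{q_0}.
$$
In each type, these identities show that $F'$ is injective.
It is then bijective, because $K$ is perfect.
This proves (i).

Let $y$ be as in (ii), and put $U:=Ky+\ang{x,Fx,\dots,F^{r-1}x}$.
For $0\le j\le r-1$, we have $y\perp F^jx$ and $y\perp F^{j-e}x$ by the
definition of $M'$.
By~\eqref{eq:perp}, the latter relation is equivalent to $F^jx\perp y$.
Hence $U$ is totally singular.
On the other hand, $F'y=y$ implies $Fy\in y+Kx$.
By induction on $i$, we obtain $F^iy\in y+\ang{x,\dots,F^{i-1}x}$.
Therefore $y,Fy,\dots,F^ry$ all lie in $U$.
\end{proof}

For non-split quadratic forms, one further step is possible.

\begin{proposition}\label{prop:minus}
Let $M$ be of type {\rm (O)} and of dimension $2m\ge 4$, and suppose that the
corresponding classical space $V$ has Witt index $m-1$.
Suppose also that $M$ is simple, and that $K$ has no quadratic extensions.
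If $M$ contains a vector of depth $\ge m-1$, then it contains one of depth $\ge m$.
\end{proposition}

\begin{proof}
Let $x$ have depth $\ge m-1$.
Because $M$ is simple, $x,Fx,\dots,F^{2m-1}x$ form a basis.
So $U:=\ang{x,\dots,F^{m-2}x}$ is totally singular of dimension $m-1$.
The binary quadratic form on $U^{\perp}/U$ has a non-trivial zero over $K$.
Hence $U$ is contained in a totally singular subspace $\Lambda\subset M$ of
dimension $m$.

The $m$-dimensional totally singular subspaces of $\Vbar$ form two families.
Two of them belong to the same family if and only if the dimension of their
intersection is congruent to $m$ modulo $2$.
If $F$ preserved a family, then that family would have an $\F_q$-rational member
by Lang's theorem, contrary to $\nu(V)=m-1$.
Hence $F$ interchanges the families, and
$$
\dim(\Lambda\cap F\Lambda)\equiv m-1 \pmod 2 .
$$
This intersection contains $\ang{Fx,\dots,F^{m-2}x}$, which has dimension $m-2$.
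Consequently it has dimension $m-1$.

We put $\Lambda_i:=\Lambda\cap F^{-1}\Lambda\cap\dots\cap F^{-i}\Lambda$.
Then $\Lambda_{i+1}$ is the intersection of $\Lambda_i$ with the hyperplane
$F^{-i}\Lambda\cap F^{-i-1}\Lambda$ of $F^{-i}\Lambda$.
Therefore $\dim\Lambda_i\ge m-i$.
A non-zero vector of $\Lambda_{m-1}$ has depth $\ge m$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
We fix an integer $d\ge 1$.
We say that $K$ is \emph{$d$-closed} if, for every subfield $K_0\subset K$ with
$\trdeg_k K_0\le d$, all elements of $\Kbar$ that are algebraic over $K_0$ lie
in $K$.
The following reformulation is the one by level-$d$ closures
in~\cite{AS},~\cite{Reichstein}.

\begin{lemma}\label{lem:closed}
We have $\rd_k(G)\le d$ if and only if every $G$-torsor over a $d$-closed field
is trivial.
\end{lemma}

\begin{proof}
A $d$-closed field has no non-trivial extension of essential dimension $\le d$.
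This gives one implication.

For the other, let $K$ be arbitrary.
Adjoin to $K$ all elements that are algebraic over a subfield of transcendence
degree $\le d$, and repeat this operation countably many times.
The union $K'$ is $d$-closed.
If $\alpha$ is algebraic over $K_0$, then so are the coefficients of its minimal
polynomial over any larger field.
Hence every finite subextension of $K'/K$ has level $\le d$.
A torsor over $K$ that is trivial over $K'$ is trivial over such a subextension.
\end{proof}

From here to the end of the section, $K$ is $d$-closed.
Roots of $t^N-a$ and of $t^p-t-a$ are algebraic over $k(a)$.
So $K$ is perfect, and Kummer and Artin--Schreier theory give the following:
\begin{equation}\label{eq:solv}
\text{every finite solvable quotient of $\Gamma=\Gal(\Kbar/K)$ is trivial.}
\end{equation}

\begin{lemma}\label{lem:point}
Let $\rho\colon\Gamma\to\GL(V)$ be a continuous representation over $\F_q$, with
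Frobenius module $M\subset\Vbar$.
Then $\rho$ is trivial in each of the following cases:
\begin{itemize}
\item[(i)] $\rho$ is irreducible, and there is a non-zero $x\in M$ such that the
point $[x]$ lies on a locally closed subvariety of $\P(V\otimes k)$ of dimension
$\le d$ defined over $k$;
\item[(ii)] $\dim V\le d+1$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We write $x=\sum v_i\otimes\xi_i$ in terms of a basis $(v_i)$ of $V$.
Let $E\subset\Kbar$ be the field generated over $k$ by the ratios of the $\xi_i$.
Then $\trdeg_kE\le d$.
Since $x$ is invariant, we have
\begin{equation}\label{eq:inv}
\textstyle\sum v_i\otimes\gamma(\xi_i)=(\rho(\gamma)^{-1}\otimes 1)\,x
\qquad(\gamma\in\Gamma).
\end{equation}
Hence $\Gamma$ preserves $E$ and acts on it through a finite group.
Thus $E$ is algebraic over $E^{\Gamma}\subset K$, and $E\subset K$ because $K$
is $d$-closed.

Now~\eqref{eq:inv} shows that $x$ is an eigenvector of every
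$\rho(\gamma)\otimes 1$.
These operators commute with $F$, so that each $F^ix$ is a common eigenvector too.
The vectors $F^ix$ span $\Vbar$, since $M$ is simple.
Therefore $\rho(\Gamma)$ is abelian, and it is trivial by~\eqref{eq:solv}.

(ii) We apply (i) to each composition factor of $\rho$, taking the whole
projective space as the subvariety.
We find that $\rho(\Gamma)$ is unipotent, and conclude by~\eqref{eq:solv}.
\end{proof}

A torsor under a finite group $G$ is given by a continuous homomorphism
$\Gamma\to G$.
By Lemma~\ref{lem:closed}, Theorem~\ref{thm:main} is therefore reduced to the
following:

\begin{claim}\label{claim:main}
If $V$ is a classical space with $\nu(V)\le d$, then every continuous
homomorphism $\rho\colon\Gamma\to\Isom(V)$ is trivial.
\end{claim}

We argue by induction on $n:=\dim V$, for the three types simultaneously.
By Lemma~\ref{lem:point}\,(ii), we may assume $n\ge 3$.
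Recall that a classical space without non-zero singular vectors has dimension
\begin{equation}\label{eq:aniso}
0\ \text{ in type (S)},\qquad
\le 2\ \text{ in type (O)},\qquad
\le 1\ \text{ in type (U)}.
\end{equation}
In particular, $n/2-1\le\nu(V)\le d$.
Hence the induction hypothesis applies to every classical space of dimension
$\le n-2$.

\medskip
Suppose first that $\rho$ is reducible.
Let $W$ be a minimal non-zero $\Gamma$-stable subspace.
Then $W\cap W^{\perp}$ is either $0$ or $W$.
If it is $0$, then $V$ is the orthogonal sum of the classical spaces $W$ and
$W^{\perp}$.
Their Witt indices are $\le\nu(V)$, and $\rho$ is trivial by induction.

Let $W\subset W^{\perp}$.
Then $W$ and $V/W^{\perp}$ have dimension $\le n/2\le d+1$.
By Lemma~\ref{lem:point}\,(ii), $\Gamma$ acts trivially on them.
The quotient $W^{\perp}/W$ is a classical space of dimension $\le n-2$.
(If $V$ has type (O) and $p=2$, we retain only the polar form, and regard this
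quotient as a space of type (S).)
By induction, $\Gamma$ acts trivially on $W^{\perp}/W$.
Thus $\rho(\Gamma)$ is unipotent, and hence trivial by~\eqref{eq:solv}.

\medskip
Suppose next that $\rho$ is irreducible.
The corresponding classical module $M$ is simple.
A vector of infinite depth would generate a non-zero $F$-stable totally singular
subspace, so all depths are finite.
They are bounded by Proposition~\ref{prop:step}\,(i).
We choose $x\in M$ of maximal depth $r$.

In type (S), every vector is singular.
In type (O), there is a non-zero singular vector, because $K$ has no quadratic
extensions.
Therefore $r+e\ge 1$ in all types.
Let $(M',F')$ be the module given by Proposition~\ref{prop:step}, and let $V'$ be
the corresponding classical space (Remark~\ref{rem:forms}).
Its dimension is $n-2r-e$.
Either this is $\le n-2$, or the type is (U) and
$\nu(V')=\lfloor (n-1)/2\rfloor\le\nu(V)$.
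In both cases, $\Gamma$ acts trivially on $V'$ by induction.
This means that $V'$ is contained in $M'$, as the set of $F'$-fixed vectors.

By Proposition~\ref{prop:step}\,(ii) and the maximality of $r$, the space $V'$
has no non-zero singular vectors.
Hence $n-2r-e$ satisfies the bounds~\eqref{eq:aniso}.
Combining this with Proposition~\ref{prop:minus} in the non-split case, we obtain
the lower bounds for $r$ listed in Table~\ref{table:depth}.

\begin{table}[ht]
\begin{tabular}{lcccc}
type & $n$ & $\nu(V)$ & depth $r$ & $\dim Z_r$\\
\hline
(S) & $2m$ & $m$ & $\ge m$ & $n-r$\\
(O) & $2m+1$ & $m$ & $\ge m$ & $n-1-r$\\
(O), split & $2m$ & $m$ & $\ge m-1$ & $n-1-r$\\
(O), non-split & $2m$ & $m-1$ & $\ge m$ & $n-1-r$\\
(U) & $2m$ & $m$ & $\ge m-1$ & $n-1-r$\\
(U) & $2m+1$ & $m$ & $\ge m$ & $n-1-r$
\end{tabular}
\vskip 3mm
\caption{The maximal depth}\label{table:depth}
\end{table}

It remains to place $[x]$ on a variety of small dimension.
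Note that $r\ge 1$, since $n\ge 3$.
On $V\otimes k$, we consider the homogeneous polynomials
$$
f_j(z):=b(z,F^jz)\qquad(1\le j\le r-1),
$$
together with $f_0(z):=Q(z)$ in type (O), and $f_0(z):=b(z,z)$ in type (U).
Let $Z_r$ be their common zero locus in the open subset of $\P(V\otimes k)$ on
which $z,Fz,\dots,F^{n-1}z$ are linearly independent.
Since $M$ is simple and $x$ has depth $r$, we have $[x]\in Z_r(\Kbar)$.

The differential of $f_j$ at $z$ is the linear form
$$
u\mapsto b(u,F^jz).
$$
For $Q$, this is the definition of the polar form.
In the other cases, the second argument of $b$ contributes only $p$-th powers of
the coordinates of $z$.
At a point of $Z_r$, these linear forms are independent, because $b$ is
non-degenerate.
By the Jacobian criterion, $Z_r$ is smooth of the dimension shown in the last
column of Table~\ref{table:depth}.
In every row, we find
$$
\dim Z_r\le\nu(V)\le d .
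$$
Lemma~\ref{lem:point}\,(i) now shows that $\rho$ is trivial.
This completes the proof of Claim~\ref{claim:main}, and of
Theorem~\ref{thm:main}.
\qed

\section{Simple groups, Weyl groups and connected groups}\label{sec:appl}
By Lemma~\ref{lem:closed}, a bound $\rd_k(G)\le d$ with $d\ge 1$ for a finite
group $G$ is inherited by the subgroups of $G$.
It also passes to central quotients, by the following well-known argument.

\begin{lemma}\label{lem:central}
Let $A$ be a central subgroup of order prime to $p$ in a finite group $G$, and
let $d\ge 1$.
If $\rd_k(G)\le d$, then $\rd_k(G/A)\le d$.
\end{lemma}

\begin{proof}
Let $K$ be $d$-closed.
Then $K^{\times}$ is divisible and contains all roots of unity.
For $N$ prime to $p$, the theorem of Merkurjev and Suslin~\cite{MS} gives
$H^2(K,\mu_N)\cong K_2(K)/N=0$.
Hence $H^2(\Gamma,A)=0$.
So every continuous homomorphism $\Gamma\to G/A$ lifts to $G$, and is therefore
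trivial.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:simple}]
For even $q$, we have $\Omega_{2m+1}(q)\cong\mathrm{Sp}_{2m}(q)$.
With this identification, each group in the list is the quotient of a subgroup of
$\Isom(V)$ by a group of scalars, where $V$ is a classical space of Witt index $m$.
We apply Theorem~\ref{thm:main} and Lemma~\ref{lem:central}.
Finally, a non-trivial finite group has resolvent degree $\ge 1$, because
extensions of level $0$ are trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complex}]
We put $d:=\lfloor n/2\rfloor$.
Let $K$ be $d$-closed, and let $\rho\colon\Gamma\to G$ be a continuous
homomorphism.
Let $R$ be the semisimple $\overline{\F}_p[G]$-module obtained by reducing the
given representation modulo $p$.
Its Brauer character is the restriction of $\chi$ to the elements of order prime
to $p$.
Hence the kernel of the action of $G$ on $R$ is a $p$-group.
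By~\eqref{eq:solv}, it is enough to show that $\Gamma$ acts trivially on each
simple summand $S$ of $R$.

The module $S$ has a model $V$ over the finite field $\F_q$ generated by its
traces.
If $\dim S\le d$, we apply Lemma~\ref{lem:point}\,(ii).
Otherwise $\dim S>n/2$, and $S$ is the only simple summand of this dimension.
By~\eqref{eq:chi}, the dual of $R$ is isomorphic to the $i$-th Frobenius twist
of $R$.
So the same is true of $S$.
Writing $\tau$ for the automorphism $a\mapsto a^{p^i}$ of $\F_q$, we have
$$
\tr_V(g^{-1})=\tau(\tr_V(g))\qquad(g\in G).
$$
As the traces generate $\F_q$, it follows that $\tau^2=1$.
Moreover, $V$ carries a non-degenerate $G$-invariant pairing that is linear in
the first variable and $\tau$-semilinear in the second.
By Schur's lemma, it is unique up to a scalar.

If $\tau\ne 1$, a non-zero multiple of this pairing is hermitian, by Hilbert's
Theorem~90.
If $\tau=1$ and $p\ne 2$, the pairing is symmetric or alternating.
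If $\tau=1$ and $p=2$, it is symmetric, and the vectors orthogonal to themselves
form a $G$-stable subspace of codimension $\le 1$.
Since $\dim V\ge 2$, the pairing is then alternating.

In every case, $G$ acts by isometries of a classical space of Witt index $\le d$.
By Claim~\ref{claim:main}, $\Gamma$ acts trivially on $V$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:weyl}]
(1) Let $V$ be the reduction modulo $p$ of the root lattice of type $E_6$, with
the quadratic form $(v,v)/2$.
The lattice has determinant $3$.
For $p\ge 5$, the space $V$ is therefore split if and only if $-3$ is a square
modulo $p$, that is, if and only if $p\equiv 1\bmod 3$.
For $p=2$, it is the non-split quadratic space of dimension $6$, whose isometry
group is $W(E_6)$.
For $p=3$, we replace $V$ by its quotient by the radical, which has dimension $5$.
Thus, whenever $p\not\equiv 1\bmod 3$, we obtain a classical space of Witt
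index $2$ on which $W(E_6)$ acts with a $p$-group as kernel.
The assertion follows from Claim~\ref{claim:main} and~\eqref{eq:solv}.

(2) The reflection representations of $W(E_7)$ and $W(E_8)$ are real, of
dimensions $7$ and $8$.
We apply Theorem~\ref{thm:complex} with $i=0$.

(3) Let $K$ be $4$-closed, and let $G$ be a smooth connected group over $k$.
We have to show that $H^1(K,G)$ is trivial.

Suppose first that $G$ is simple of type $E_8$.
Let $T$ be a maximal torus, and let $N_G(T)$ be its normalizer.
The map $H^1(K,N_G(T))\to H^1(K,G)$ is surjective
(see Serre~\cite[Chapter III, \S4.3]{Serre}).
In the exact sequence of pointed sets
$$
H^1(K,T)\;\to\; H^1(K,N_G(T))\;\to\; H^1(K,W(E_8)),
$$
the first term is trivial by Hilbert's Theorem~90, and the last one is trivial
by~(2).
Hence $H^1(K,G)$ is trivial.

In general, $G$ has a series of smooth connected normal subgroups in which every
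successive quotient either is simple of type $E_8$ or has no simple component of
that type.
Groups of the latter kind have resolvent degree $\le 1$
by~\cite[Theorem 1.1\,(b)]{Reichstein}.
So all the quotients have trivial $H^1$ over $K$, and the exact cohomology
sequences give the same for $G$.
\end{proof}

\begin{remark}
The Galois group acts on the exceptional curves of a del Pezzo surface of degree
$3$, $2$ or $1$ through $W(E_6)$, $W(E_7)$ or $W(E_8)$, respectively.
Hence the $27$ lines on a smooth cubic surface over any $K$ are defined over an
extension of level $\le 2$, provided that $p\not\equiv 1\bmod 3$.
For every $p$, the $56$ exceptional curves in degree $2$ are defined over an
extension of level $\le 3$, and the $240$ exceptional curves in degree $1$ over
an extension of level $\le 4$.
\end{remark}

\end{document}
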